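\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\gen}{\mathrm{genus}\,\Theta}

\title{A short proof of the theta identity for the\\ $p$-adic Siegel Eisenstein series of weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Katsurada and Nagaoka identifying a $p$-adic Siegel Eisenstein series with a quaternary genus theta series is deduced from the classical formula for Eisenstein coefficients and Serre's theory in one variable. The non-vanishing hypothesis that had to be added to this theorem in large degree is shown to be necessary.
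\end{abstract}

\section{Introduction}

Serre \cite{Se} observed that a $p$-adic limit of Eisenstein series of level one can be a classical modular form of level $p$, and Nagaoka \cite{Na} found the same phenomenon for Siegel modular forms. This note concerns the example of weight two.

Fix an odd prime $p$ and put $k_m=2+(p-1)p^{m-1}$. Write $E_k^{(n)}$ for the Siegel Eisenstein series of degree $n$ and weight $k$, and $S^{(p)}$ for a positive definite half-integral $4\times4$ matrix of level $p$ with $\det(2S^{(p)})=p^2$. The identity in question is
\begin{equation}\label{main}
\widetilde E_2^{(n)}:=\lim_{m\to\infty}E_{k_m}^{(n)}=\gen^{(n)}(S^{(p)}).
\end{equation}
For $n=2$ it is due to Kikuta and Nagaoka \cite{KiN}. It is the main theorem of Katsurada and Nagaoka \cite{KaN}, where it is stated for all $n$ and all odd $p$. For $n\ge6$, however, the argument there divides by the $p$-adic zeta values $\zeta_p(3),\zeta_p(5),\dots$, and the statement was later corrected (\cite{KaN2}; see also the introductions of \cite{BK1,BK2}). The relevant condition is
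\[
\zeta_p(j)\ne0\quad\text{for every odd $j$ with } 3\le j\le n-3. \tag{$\mathrm N_n$}
\]
We give a short proof of the corrected theorem, together with a converse.

\begin{theoremA}
Let $p$ be an odd prime.
\begin{itemize}
\item[{\rm (1)}] If $(\mathrm N_n)$ holds, then so does \eqref{main}. In particular, \eqref{main} holds for every $p$ if $n\le5$, and for every $n$ if $p$ is regular.
\item[{\rm (2)}] If $n$ is odd and \eqref{main} holds, then so does $(\mathrm N_n)$.
\end{itemize}
\end{theoremA}

Thus we do not prove the uncorrected statement for irregular $p$ and $n\ge6$. By (2), its validity for all $n$ is \emph{equivalent} to the non-vanishing of $\zeta_p(j)$ for all odd $j\ge3$. To our knowledge this is still an open problem (cf.\ \cite[\S1]{LS}).

Two proofs of \eqref{main} are known to us. In \cite{KaN} both sides are evaluated in ranks $3$ and $4$, by means of Siegel's main theorem, the functional equation of the Siegel series and a computation of local densities at $p$; the lower ranks are taken from \cite{KiN}. B\"ocherer and Kikuta \cite{BK1,BK2} treat general weights, and in weight two they assume $p>5$. Their shorter argument \cite{BK2} compares primitive Fourier coefficients in rank $4$ and then works modulo powers of $p$. It uses their weight congruence for mod $p^m$ singular Siegel modular forms \cite{BK0}, estimates for the denominators of $E_{k_m}^{(5)}$, and a Siegel modular form of level $p$ congruent to $1$, constructed in \cite{BN}.

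We owe to B\"ocherer and Kikuta the plan of making the comparison in rank $4$ only. The simplification is in the passage to the lower ranks. We take the limit first and then restrict to one variable. If the two sides were not proportional, the theta series of some form in at most three variables would be a $p$-adic modular form of weight two, and a Wronskian argument of a few lines excludes this. None of the auxiliary results listed in the preceding paragraph is needed, no coefficient of rank $1$, $2$ or $3$ is evaluated, and the primes $3$ and $5$ need no separate treatment. Apart from textbook facts, what we quote is stated in \S2: the classical formula for the coefficients of $E_k^{(n)}$, the Kubota--Leopoldt interpolation, and three results of \cite{Se} on elliptic modular forms. The mass of the genus is not an input, and we recover it in \S4.

\medskip
\noindent{\sc Notation.}
We write $\Lambda_n$ for the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ for the positive definite ones; $\Lambda_0^+$ consists of the empty matrix. We put $T[X]={}^tXTX$, denote block sums by $\bot$, and write $O$ for a zero matrix. The letter $\ell$ denotes a prime. All limits are $p$-adic, and $m$ is always large. We abbreviate $t_m=(p-1)p^{m-1}$, so that $k_m=2+t_m$.

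\section{Eisenstein series, theta series and $p$-adic forms}

\subsection{Siegel modular forms}
Let $M_k(\Gamma)_\QQ$ be the space of modular forms of weight $k$ for $\Gamma$ with rational Fourier coefficients. We consider formal series
\[
F=\sum_{0\le T\in\Lambda_n}a(F,T)\,q^T
\]
that are \emph{invariant}, meaning that $a(F,T[U])=a(F,T)$ for $U\in GL_n(\ZZ)$. The \emph{primitive coefficients} $a^*(F,T)$, $T\in\Lambda_n^+$, of \cite{BR} are defined by induction on $\det(2T)$ through
\begin{equation}\label{prim}
a(F,T)=\sum_D a^*(F,T[D^{-1}]).
\end{equation}
Here $D$ runs over the non-singular integral matrices with $T[D^{-1}]\in\Lambda_n$, modulo left multiplication by $GL_n(\ZZ)$. The sum is finite.

\subsection{Siegel Eisenstein series}
For even $k>n+1$, the series $E_k^{(n)}\in M_k(Sp_n(\ZZ))_\QQ$ is invariant and has constant term $1$. Moreover
\begin{equation}\label{phi}
a(E_k^{(n)},T\bot O)=a(E_k^{(r)},T)\qquad(T\in\Lambda_r^+,\ r\le n).
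\end{equation}

Let $T\in\Lambda_n^+$. For even $n$, let $\chi_T$ be the primitive character attached to $\QQ(\sqrt{(-1)^{n/2}\det(2T)})$, and $f_T$ its conductor. For odd $n$, put $\chi_T=0$ and $f_T=2$. Then $d_T=\det(2T)/f_T$ is an integer, and it is a square if $n$ is even.

Regard $T$ as a quadratic form on $\FF_\ell^n$, and let $s=s_\ell(T)$ be the dimension of its radical $\{x\mid T[x+y]=T[y]\text{ for all }y\}$. For odd $\ell$, this is the corank of $2T$ modulo $\ell$. For even $n$ and any $\ell$, we have $s>0$ exactly when $\ell\mid\det(2T)$. If $n-s$ is odd, put $\varepsilon=0$. Otherwise put $\varepsilon=1$ if the quotient by the radical is a (possibly empty) sum of hyperbolic planes, and $\varepsilon=-1$ if it is not. Define $G_\ell(T,X)\in\ZZ[X]$ to be $1$ if $s=0$, and
\[
G_\ell(T,X)=(1-\chi_T(\ell)\ell^{n/2}X)(1+\varepsilon\ell^{(n+s)/2}X)\prod_{n/2<i<(n+s)/2}(1-\ell^{2i}X^2)
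\]
if $s>0$, where $i$ runs over integers.

\begin{proposition}[Siegel \cite{Si}, Kitaoka \cite{Ki}, B\"ocherer \cite{Bo}]\label{formula}
For $T\in\Lambda_n^+$ and even $k>n+1$, we have
\[
a^*(E_k^{(n)},T)=A(T,k)\prod_\ell P_\ell(T,k),
\]
where
\begin{align*}
P_\ell(T,k)&=\ell^{\,\ord_\ell(d_T)(k-(n+1)/2)}\,G_\ell(T,\ell^{-k}),\\
A(T,k)&=\frac{2^{[(n+1)/2]}}{\zeta(1-k)\prod_{i=1}^{[n/2]}\zeta(1+2i-2k)}\times
\begin{cases}L(1+n/2-k,\chi_T)&(n\text{ even}),\\ (-1)^{(n^2-1)/8}&(n\text{ odd}).\end{cases}
\end{align*}
In particular, $a^*(E_k^{(n)},T)$ depends only on the genus of $T$.
\end{proposition}

\begin{remark}
For even $n$ the formula is reproduced in \cite[\S2.3]{BK1}. For any $n$, the normalization can be checked as follows. Siegel's formula reads
\[
a^*(E_k^{(n)},T)=(-1)^{nk/2}2^n\det(2T)^{k-(n+1)/2}\prod_{j=0}^{n-1}\frac{\pi^{k-j/2}}{\Gamma(k-j/2)}\prod_\ell\beta_\ell,
\]
and Kitaoka's count of isometric embeddings over $\FF_\ell$ gives
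\[
\beta_\ell=(1-\ell^{-k})(1+\varepsilon\ell^{(n+s)/2-k})\prod_{1\le i<(n+s)/2}(1-\ell^{2i-2k}).
\]
One then applies the duplication formula for $\Gamma$ and the functional equations of $\zeta$ and $L(\,\cdot\,,\chi_T)$.
\end{remark}

\subsection{Genus theta series}
For $S\in\Lambda_r^+$ put $\theta^{(n)}(S)=\sum_Xq^{S[X]}$, where $X$ runs over the integral $r\times n$ matrices, and let $a(S,T)$ be the coefficient of $q^T$. If $S_1,\dots,S_h$ represent the classes in the genus of $S$, we put
\[
M(S)=\sum_{i=1}^h\frac1{a(S_i,S_i)},\qquad
\gen^{(n)}(S)=\frac1{M(S)}\sum_{i=1}^h\frac{\theta^{(n)}(S_i)}{a(S_i,S_i)}.
\]
This series is invariant, has constant term $1$, satisfies the analogue of \eqref{phi}, and has no terms of rank greater than $r$.

Let $T\in\Lambda_r^+$. Sorting the solutions of $S_i[X]=T$ into cosets $GL_r(\ZZ)D$ shows that $a^*(\theta^{(r)}(S_i),T)$ is the number of $U\in GL_r(\ZZ)$ with $S_i[U]=T$. Hence
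\begin{equation}\label{thetaprim}
a^*(\gen^{(r)}(S),T)=\begin{cases}M(S)^{-1}&\text{if $T$ is in the genus of $S$},\\0&\text{otherwise}.\end{cases}
\end{equation}

\subsection{$p$-adic zeta values}\label{zeta}
Fix $j\in\ZZ$. Let $\chi$ be a real primitive character with $\chi(-1)=(-1)^{1-j}$, and put $\psi=\chi\omega^{1-j}$, where $\omega$ is the Teichm\"uller character. For $t=t_m$ or $2t_m$, the Kubota--Leopoldt function satisfies
\[
L_p(j-t,\psi)=(1-\chi(p)p^{t-j})\,L(j-t,\chi).
\]
If $\psi\ne1$, then $L_p(z,\psi)$ is given on $\ZZ_p$ by a power series in $z-1$ with $p$-integral coefficients. If $\psi=1$, which happens for at most one $\chi$, it is analytic apart from a simple pole at $z=1$, with residue $1-1/p$. See \cite[Theorems 5.11 and 5.12]{Wa}. For odd $j\ne1$ put $\zeta_p(j)=L_p(j,\omega^{1-j})$. Letting $m\to\infty$, we obtain the following.
\begin{itemize}
\item[(Z1)] For $(j,\chi)\ne(1,1)$, the values $L(j-t,\chi)$ converge uniformly in $\chi$, and their limits are bounded in $\chi$. In particular $\zeta(j-t)\to\zeta_p(j)$ for odd $j\neq1$, and $\zeta_p(-1)=(p-1)/12$.
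\item[(Z2)] $t\,\zeta(1-t)\to1/p-1$. In particular $\zeta(1-t)^{-1}\to0$.
\item[(Z3)] If $\zeta_p(j)=0$, then $\zeta(j-t)/t$ is bounded.
\end{itemize}
If $p$ is regular, then $(\mathrm N_n)$ holds for every $n$. Indeed, for odd $j\ge3$ we then have $|\zeta(j-t)|_p\ge1$: by Kummer's congruence if $p-1\nmid j-1$, and by the von Staudt--Clausen theorem otherwise.

\subsection{$p$-adic modular forms}
For an even integer $w$, let $\calm_w\subset\QQ_p[\![q]\!]$ be Serre's space of $p$-adic modular forms of weight $w$. Its elements are the limits, uniform in the coefficients, of sequences $f_i\in M_{w_i}(SL_2(\ZZ))_\QQ$ with $w_i\to w$ in $\ZZ_p\times\ZZ/(p-1)\ZZ$. It is a $\QQ_p$-vector space, and $\calm_v\calm_w\subset\calm_{v+w}$. We use the following facts \cite[Th\'eor\`emes 2, 5 and 10]{Se}.
\begin{itemize}
\item[(S1)] $\calm_v\cap\calm_w=0$ if $v\ne w$.
\item[(S2)] The derivation $\partial=q\,d/dq$ maps $\calm_w$ into $\calm_{w+2}$.
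\item[(S3)] $M_w(\Gamma_0(p))_\QQ\subset\calm_w$.
\end{itemize}

\section{Main result}

\subsection{Statement of the main theorem}
Let $S^{(p)}\in\Lambda_4^+$ be any matrix of level $p$ with $\det(2S^{(p)})=p^2$. An example is the norm form of a maximal order in the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$.

\begin{theorem}\label{thm}
Let $p$ be an odd prime and $n\ge1$.
\begin{itemize}
\item[{\rm (1)}] Assume $(\mathrm N_n)$, which is automatic if $n\le5$ or $p$ is regular. Then $E_{k_m}^{(n)}$ converges to $\gen^{(n)}(S^{(p)})$, uniformly in the Fourier coefficients. The limit is therefore a Siegel modular form of weight $2$ for $\Gamma_0^{(n)}(p)$.
\item[{\rm (2)}] If $n$ is odd and $E_{k_m}^{(n)}$ converges coefficientwise to $\gen^{(n)}(S^{(p)})$, then $(\mathrm N_n)$ holds.
\end{itemize}
\end{theorem}

We first read off from Proposition \ref{formula} that the limit exists, and where it is supported in ranks $\ge4$. We then prove the case $n=4$, from which the other degrees follow.

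\subsection{Limits of the primitive coefficients}

\begin{lemma}\label{genus}
Let $T\in\Lambda_4^+$. If $s=s_p(T)$ is even and $\det(2T)=p^s$, then $T$ lies in the genus of $S^{(p)}$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperbolic plane. For $\ell\ne p$, the matrix $2T$ is even unimodular over $\ZZ_\ell$ with square determinant, so $T\sim H\bot H$ over $\ZZ_\ell$. The Hasse invariants of $T$ and $H\bot H$ differ over $\RR$. By Hilbert reciprocity they differ over $\QQ_p$, so $T$ is not hyperbolic over $\QQ_p$.

Over $\ZZ_p$, the hypothesis gives $T\sim B\bot pC$, where $B$ and $C$ are unimodular of sizes $4-s$ and $s$, and $\det B\det C$ is a square. If $s=0$ or $4$, this form is hyperbolic. So $s=2$, $C\sim B$, and $B$ is the unique anisotropic unimodular binary form over $\ZZ_p$. Thus the hypothesis determines the genus of $T$. It is satisfied by $S^{(p)}$, because $2S^{(p)}$ has elementary divisors $1,1,p,p$.
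\end{proof}

The case $n=4$ of the next proposition follows the computation in \cite[\S\S3.2--3.3]{BK1}. The vanishing for $n\ge5$ comes from the same factor as in \cite{KaN}.

\begin{proposition}\label{limit}
Assume $(\mathrm N_n)$. Then $a^*(E_{k_m}^{(n)},T)$ converges uniformly in $T\in\Lambda_n^+$. The limit $\widetilde a^*(T)$ is zero if $n\ge5$. If $n=4$, it is constant on the genus of $S^{(p)}$ and zero elsewhere.
\end{proposition}

\begin{proof}
We split the formula of Proposition \ref{formula} into three parts, and show that each converges uniformly to a bounded function of $T$.

(a) For $\ell\ne p$ we have $\ell^{k_m}\equiv\ell^2\pmod{p^m}$. Hence, in $\ZZ_p$,
\[
\prod_{\ell\ne p}P_\ell(T,k_m)\equiv\prod_{\ell\ne p}P_\ell(T,2)\pmod{p^m}.
\]

(b) Put $e=\ord_p(d_T)$ and $G_p(T,X)=\sum_ig_iX^i$. Counting the factors of $G_p$ gives $\deg G_p=s_p(T)-\ord_p(f_T)\le n$, so that
\[
e-\deg G_p=\ord_p\det(2T)-s_p(T)\ge0.
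\]
In the sum $P_p(T,k)=\sum_ig_i\,p^{(e-i)k-e(n+1)/2}$, each term with $i<e$ has order at least $k-(n+1)^2/2$. So $P_p(T,k_m)$ tends uniformly to $g_e\,p^{-e(n+1)/2}$. This limit is zero unless $\ord_p\det(2T)=s_p(T)$, in which case $e\le n$.

(c) The denominator of $A(T,k_m)$ is
\begin{equation}\label{den}
\zeta(-1-t_m)\prod_{\substack{-1\le j\le n-3\\ j\text{ odd}}}\zeta(j-2t_m).
\end{equation}
The factor with $j=1$ occurs exactly when $n\ge4$, and its inverse tends to $0$ by (Z2). The other factors have non-zero limits, by (Z1) and $(\mathrm N_n)$. The numerator $L(n/2-1-t_m,\chi_T)$, present for even $n$, is covered by (Z1) unless $n=4$ and $\chi_T=1$. In that case (Z2) gives $\zeta(1-t_m)/\zeta(1-2t_m)\to2$. Thus $A(T,k_m)$ converges uniformly to a bounded limit. The limit is zero if $n\ge5$, and also if $n=4$ and $\chi_T\ne1$.

It remains to consider $n=4$. Suppose that $\widetilde a^*(T)\ne0$. By (c), $\chi_T=1$, that is, $\det(2T)$ is a square. If a prime $\ell\ne p$ divided $\det(2T)$, then $1-\ell^2X$ would divide $G_\ell(T,X)$, and $P_\ell(T,2)$ would vanish. So $\det(2T)$ is a power of $p$ by (a), and it equals $p^{s_p(T)}$ by (b). By Lemma \ref{genus}, $T$ lies in the genus of $S^{(p)}$. Finally, $\widetilde a^*$ is constant on this genus by Proposition \ref{formula}.
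\end{proof}

\subsection{Case $\boldsymbol{n=4}$}\label{four}
We shall show that in weight two the coefficients of rank $4$ determine all the others. The first lemma is familiar from Katz's theory \cite{Katz}, but the classical Wronskian trick proves it directly.

\begin{lemma}\label{direct}
The sum of the spaces $\calm_w$, $w\in2\ZZ$, in $\QQ_p[\![q]\!]$ is direct.
\end{lemma}

\begin{proof}
Otherwise take a shortest relation $f_1+\dots+f_h=0$ among non-zero forms of distinct weights $w_1,\dots,w_h$. Then $h\ge2$. The series
\[
f_1\,\partial f_i-f_i\,\partial f_1\qquad(2\le i\le h)
\]
have sum zero, and by (S2) they have the distinct weights $w_1+w_i+2$. By minimality they all vanish. So $f_2/f_1$ is a constant, contrary to (S1).
\end{proof}

\begin{lemma}\label{weight}
Let $r\ge0$ and $T\in\Lambda_r^+$. If $\theta^{(1)}(T)\in\calm_2$, then $r=4$.
\end{lemma}

\begin{proof}
The series $f=\theta^{(1)}(T)^4\in\ZZ[\![q]\!]$ lies in $\calm_8$. It is also a classical modular form of weight $2r$ for some $\Gamma_0(N)$. Expanding the product $\prod_\gamma(f-f|_{2r}\gamma)=0$, taken over $\gamma\in\Gamma_0(N)\backslash SL_2(\ZZ)$, we get
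\[
f^d+c_1f^{d-1}+\dots+c_d=0,\qquad c_j\in M_{2rj}(SL_2(\ZZ)).
\]
The spaces $M_{2rj}(SL_2(\ZZ))$ have bases with rational coefficients. Applying a $\QQ$-linear projection $\CC\to\QQ$ to all Fourier coefficients, we may therefore assume that the $c_j$ are rational. Then $c_jf^{d-j}\in\calm_{8d+(2r-8)j}$, and $0\ne f^d\in\calm_{8d}$. If $r\ne4$, these weights are distinct, which contradicts Lemma \ref{direct}.
\end{proof}

For a formal series $F$ of degree $4$ and $0\le R\in\Lambda_3$, put
\[
F_R=\sum_{W}a(F,W)\,q^{w_{44}},
\]
where $W=(w_{ij})$ runs over the positive semi-definite elements of $\Lambda_4$ with upper left block $R$. Only finitely many $W$ contribute to each power of $q$. If $F\in M_k(Sp_4(\ZZ))_\QQ$, then $F_R$ is the $R$-th Fourier coefficient of $Z\mapsto F(Z\bot\tau)$, with $q=e^{2\pi i\tau}$. Hence $F_R\in M_k(SL_2(\ZZ))_\QQ$.

The following is a limiting form of the weight congruence of \cite{BK0}. The choice of a matrix of least determinant is the usual device in the theory of singular forms (cf.\ \cite{Fr,BK0}).

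\begin{proposition}\label{rigid}
Let $F$ be an invariant series of degree $4$ over $\QQ_p$ such that $F_R\in\calm_2$ for every $R$. If $a(F,T)=0$ for all $T\in\Lambda_4^+$, then $F=0$.
\end{proposition}

\begin{proof}
Suppose that $F\ne0$, and let $r\le3$ be the largest rank of a matrix $W$ with $a(F,W)\ne0$. By invariance there is a $T\in\Lambda_r^+$ with $a(F,T\bot O)\ne0$. Choose one of least determinant, and put $R=T\bot O\in\Lambda_3$.

Let $W$ have upper left block $R$, and let $a(F,W)\ne0$. Then $W$ has rank exactly $r$, so that
\[
W=T[(1_r,O,x)],\qquad w_{44}=T[x],
\]
for a unique $x\in\QQ^r$. The columns of $(1_r,O,x)$ generate the lattice $L=\ZZ^r+\ZZ x$. So there is a $U\in GL_4(\ZZ)$ with $(1_r,O,x)U=(Y,O)$, where the columns of $Y$ form a basis of $L$. Then
\[
W[U]=T[Y]\bot O,\qquad \det T[Y]=\det T/[L:\ZZ^r]^2,
\]
and the minimality of $\det T$ forces $x\in\ZZ^r$. Conversely, each $x\in\ZZ^r$ gives a matrix $W$ with upper left block $R$ that is equivalent to $T\bot O$. Therefore
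\[
F_R=a(F,T\bot O)\,\theta^{(1)}(T).
\]
So $\theta^{(1)}(T)\in\calm_2$ with $r\le3$, contrary to Lemma \ref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (1) for $n=4$]
Apply Proposition \ref{limit} in ranks $1,\dots,4$, where its hypothesis is empty. By \eqref{prim}, \eqref{phi} and the ultrametric inequality, $E_{k_m}^{(4)}$ converges uniformly to an invariant series $\widetilde E_2^{(4)}$. Put
\[
F=\widetilde E_2^{(4)}-c\cdot\gen^{(4)}(S^{(p)}),\qquad c=M(S^{(p)})\,\widetilde a^*(S^{(p)}).
\]
By Proposition \ref{limit} and \eqref{thetaprim}, we have $a^*(F,T)=0$ for all $T\in\Lambda_4^+$. Hence $a(F,T)=0$ for these $T$.

For each $R$, the series $(\widetilde E_2^{(4)})_R$ is the uniform limit of the forms $(E_{k_m}^{(4)})_R\in M_{k_m}(SL_2(\ZZ))_\QQ$, so it lies in $\calm_2$. For $S$ in the genus of $S^{(p)}$, we have
\[
\theta^{(4)}(S)_R=a(S,R)\,\theta^{(1)}(S)\in M_2(\Gamma_0(p))_\QQ\subset\calm_2
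\]
by (S3). Thus $F_R\in\calm_2$, and Proposition \ref{rigid} gives $F=0$. Comparing constant terms, we find $c=1$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm} (1)]
By invariance, \eqref{phi} and its analogue for theta series, it is enough to show for $1\le r\le n$ that
\[
a(E_{k_m}^{(r)},T)\longrightarrow a(\gen^{(r)}(S^{(p)}),T)\qquad\text{uniformly in }T\in\Lambda_r^+.
\]
For $r\le4$ this is contained in \S\ref{four}. For $r\ge5$ the right side is zero. The left side then tends uniformly to zero by Proposition \ref{limit} and \eqref{prim}, since $(\mathrm N_n)$ implies $(\mathrm N_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (2)]
We may assume that $n\ge7$. By hypothesis $a(E_{k_m}^{(n)},T)\to0$ for every $T\in\Lambda_n^+$. By induction on $\det(2T)$, the primitive coefficients also tend to $0$.

Take $T=1_n$. Then $P_\ell(T,k)=1$ for $\ell\ne2$, and $P_2(T,k_m)\to P_2(T,2)$. This limit is not zero, because every root of $G_2(T,X)$ has the form $\pm2^{-i}$ with $i>n/2>2$. Hence $A(T,k_m)\to0$, and so \eqref{den} is unbounded.

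Suppose that $\zeta_p(j)=0$ for some odd $j$ with $3\le j\le n-3$. Then the product $\zeta(1-2t_m)\zeta(j-2t_m)$ is bounded by (Z2) and (Z3). The other factors of \eqref{den} are bounded by (Z1). This is a contradiction.
\end{proof}

\section{Applications}

\subsection{The mass of the genus}
The equality $c=1$ in \S\ref{four} yields the classical value of the mass.

\begin{corollary}
We have $M(S^{(p)})=(p-1)^2/1152$.
\end{corollary}

\begin{proof}
By (Z1) and (Z2), $A(S^{(p)},k_m)\to4\cdot\bigl(12/(p-1)\bigr)^2\cdot2$. The factors $P_\ell$ with $\ell\ne p$ equal $1$. At $p$ we have $s=2$ and $\varepsilon=-1$ by the proof of Lemma \ref{genus}, so that
\[
P_p(S^{(p)},k_m)=(p^{k_m-2}-1)(p^{k_m-3}-1)\longrightarrow1.
\]
Hence $M(S^{(p)})^{-1}=\widetilde a^*(S^{(p)})=1152/(p-1)^2$.
\end{proof}

\subsection{A numerical example}
As a check in a rank that the proof never evaluates, take $p=11$ and let $T$ be the matrix of $x^2+y^2+xz+3z^2$. Then $d_T=11$, so the coefficient at $T$ is primitive, and $G_{11}(T,X)=1-11^2X$. Proposition \ref{formula} gives
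\[
a(E_{k_m}^{(3)},T)=\frac{-4\,(11^{k_m-2}-1)}{\zeta(1-k_m)\,\zeta(3-2k_m)}\longrightarrow4\Bigl(\frac{12}{10}\Bigr)^2=\frac{144}{25}.
\]
This is the value of $a(\gen^{(3)}(S^{(11)}),T)$ found in \cite{KaN} by counting representations.

\end{document}
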